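\documentclass[11pt,reqno,centertags]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\jp}{^{[\perp]}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}

\newtheorem{introtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Pontryagin--Krein problem for almost every shift]
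{The Pontryagin--Krein problem and the operator Riccati equation
for almost every shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47B50; Secondary 47A15, 47A55, 47A62, 47A68}

\keywords{Krein space, dissipative operator, maximal nonnegative
invariant subspace, operator Riccati equation, operator polynomial}


\begin{abstract}
We consider the problem of finding a maximal nonnegative invariant
subspace for a dissipative operator in a Krein space. Given any
maximal dissipative operator $L$ on a separable Krein space with
fundamental symmetry $J$, we construct such a subspace for $L+tJ$ at
almost every real $t$. No compactness, definitizability, or
separation of spectra is assumed. It follows that the Riccati
equation of a $J$-self-adjoint block operator matrix has a
contractive solution for almost every relative shift of the diagonal
entries. It also follows that every monic self-adjoint operator
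polynomial factorizes for almost every shift of its constant term.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a self-adjoint involution on a separable Hilbert space
$\fH$, and let $\fH_\pm=\Ker(J\mp I)$. The form $[x,y]=\lal x,Jy\ral$
turns $\fH=\fH_+\oplus\fH_-$ into a Krein space. A subspace is
\emph{nonnegative} if $[x,x]\ge0$ on it. The maximal nonnegative
subspaces are exactly the graphs
\begin{equation*}
\cG(K)=\{a\oplus Ka\,|\,a\in\fH_+\}
\end{equation*}
of contractions $K:\fH_+\to\fH_-$ (see \cite{AI}). In other words,
they are the subspaces whose maximal angle with $\fH_+$ is at most
$\pi/4$. An operator $L$ is \emph{$J$-dissipative} if
$\im[x,Lx]\ge0$ on $\Dom(L)$. It is \emph{maximal $J$-dissipative}
if, in addition, it is closed and densely defined and the open lower
half-plane lies in the resolvent set of $JL$. It is
\emph{$J$-self-adjoint} if $JL$ is self-adjoint.

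The sharp subspace perturbation bounds of Motovilov and Selin
\cite{MS} rest on the following fact \cite[Theorem 3.4]{MS}. If $T$
is self-adjoint and injective and $JT$ is accretive, that is, $iT$ is
$J$-dissipative, then the positive spectral subspace of $T$ is
maximal nonnegative. When self-adjointness is dropped, there is no
spectral theorem to supply a subspace. One then meets a question
that goes back to Pontryagin \cite{Pontryagin}, Krein \cite{Krein},
and Phillips \cite{Phillips}:

$(i)$ Does a maximal $J$-dissipative operator, in particular a
$J$-self-adjoint one, have a maximal nonnegative invariant subspace?

The basic example is the block operator matrix
\begin{equation}
\label{Lmatr}
L=\begin{pmatrix}A_+&B\\-B^*&A_-\end{pmatrix}
\end{equation}
with self-adjoint entries $A_\pm$. For it the question takes the
following form:

$(ii)$ Does the Riccati equation $KA_+-A_-K+KBK=-B^*$ have a
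contractive solution?

The published affirmative answers known to us need a hypothesis of
one of three kinds. The first is compactness. Pontryagin
\cite{Pontryagin} assumed that one of the spaces $\fH_\pm$ is
finite-dimensional. Krein \cite{Krein} and Langer \cite{Langer63}
replaced this by compactness of an off-diagonal entry, and Shkalikov
\cite{Shkalikov} treated unbounded dissipative operator matrices under
a relative compactness condition. The second kind is positivity. It
includes Langer's theorem on definitizable operators \cite{Langer71}
(see \cite{BPT} for recent developments) and results on Hamiltonian
operator matrices with nonnegative off-diagonal entries (see, e.g.,
\cite{JW}). The third kind is separation of spectra. For instance,
$(ii)$ has an affirmative answer if the spectra of $A_+$ and $A_-$
are a distance $d>0$ apart and $\|B\|<d/\pi$, see \cite{AMS}. None of
these hypotheses covers a general matrix \eqref{Lmatr} with
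overlapping spectra and a noncompact coupling $B$.

Our main result shows that all such hypotheses can be dropped if the
operator is allowed to move along a line and a null set of points on
that line is discarded.

\begin{introtheorem}
\label{Th1}
Let $L$ be a maximal $J$-dissipative operator on $\fH$, and let $W$
be a bounded self-adjoint operator such that $W\ge wI$ for some
$w>0$. Set $L_t=L+tJW$. Then for almost every $t\in\bbR$ there is a
maximal nonnegative subspace $\fM_t$ with the following properties.
\begin{itemize}
\item[$(i)$] $(L_t-\lambda)^{-1}\fM_t\subset\fM_t$ for every
$\lambda\in\rho(L_t)$ with $\im\lambda\le0$.

\item[$(ii)$] Let $E$ be the Riesz projection of $L_t$ for a compact
isolated part $\sigma$ of its spectrum. If $\sigma$ lies in the open
upper half-plane, then $\Ran E\subset\fM_t$. If $\sigma$ lies in the
open lower half-plane, then $E\fM_t=\{0\}$.

\item[$(iii)$] Suppose that there are points $\lambda_j\in\rho(L)$
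such that
\begin{equation}
\label{res}
\im\lambda_j\le0,\qquad|\lambda_j|\to\infty,\qquad
\sup_j|\lambda_j|\,\|(L-\lambda_j)^{-1}\|<\infty.
\end{equation}
Then $\Dom(L)\cap\fM_t$ is dense in $\fM_t$, and $L_t$ maps this set
into $\fM_t$.
\end{itemize}
In particular, if $L$ is bounded, then $L_t\fM_t\subset\fM_t$ for
almost every $t$.
\end{introtheorem}

Thus the bounded $J$-self-adjoint operators for which question $(i)$
has a negative answer meet every line with direction $JW$ in a set of
measure zero. For an unbounded operator with $\rho(L_t)=\emptyset$
the theorem has no content.

We stress that Theorem \ref{Th1} does not settle question $(i)$ for
an individual operator. Our method says nothing about any prescribed
value of $t$.

Our second result is the corresponding answer to question $(ii)$.

\begin{introtheorem}
\label{Th2}
Let $A_\pm$ be self-adjoint operators on $\fH_\pm$, and let
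$B:\fH_-\to\fH_+$ be bounded. Then for almost every $t\in\bbR$ there
is a contraction $K:\fH_+\to\fH_-$ that maps $\Dom(A_+)$ into
$\Dom(A_-)$ and satisfies
\begin{equation}
\label{Ric}
K(A_++t)-(A_--t)K+KBK=-B^*
\end{equation}
on $\Dom(A_+)$.
\end{introtheorem}

Nothing is assumed here about the spectra of $A_\pm$ or the size of
$B$. Theorem \ref{Thunb} below also admits unbounded couplings.
Example \ref{Fried} shows that the bound $\|K\|\le1$ is sharp, and
that the minus sign on the right-hand side of \eqref{Ric} is
essential.

Question $(i)$ owes much of its interest to the factorization of
self-adjoint operator polynomials. Monic self-adjoint matrix
polynomials always factorize \cite{Langer76,GLR}. In infinite
dimensions the classical theorems need compactness or positivity
assumptions \cite{KL,Langer76,Markus}. Our third result needs neither.

\begin{introtheorem}
\label{Th3}
Let $P(\lambda)=\lambda^nI+\sum_{j=0}^{n-1}\lambda^jA_j$, $n\ge2$,
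where the $A_j$ are bounded self-adjoint operators on a separable
Hilbert space. Then for almost every $t\in\bbR$
\begin{equation*}
P(\lambda)-tI=P_1(\lambda)P_2(\lambda),
\end{equation*}
where $P_1$ and $P_2$ are monic polynomials with bounded coefficients
and $\deg P_2=\lceil n/2\rceil$. In particular, for $n=2$ the
equation $Z^2+A_1Z+A_0=tI$ has a bounded solution for almost every
$t$.
\end{introtheorem}

We prove these theorems by moving $t$ into the upper half-plane.
There we construct invariant subspaces $\cG(K(z))$ with $K$
holomorphic, and then we return to the real axis. The familiar
obstacle in question $(i)$ is that the term $KBK$ is not continuous
in the weak operator topology. The boundary limit of a bounded
holomorphic operator function, however, exists almost everywhere in
the \emph{strong} topology, and this suffices.

The idea of taking boundary values of a holomorphic family of fixed
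points is due to Hayden and Suffridge \cite{HS}. They considered a
holomorphic self-map $f$ of the unit ball of a separable reflexive
Banach space, continuous up to the boundary, and showed that
$e^{i\theta}f$ has a fixed point for almost every $\theta$. Their
theorem does not apply to the ball of operators. For bounded $L$,
Theorem \ref{Th1} is obtained by carrying their idea over to the
strong operator topology. We have not seen this done in the
literature.

For unbounded $L$ one more ingredient is needed, since the operator
$L+zJW$ need not have bounded spectral projections for the two
half-planes even when $\im z>0$ (cf.\ \cite{WW}). We apply to its
inverse the following result, which involves no exceptional set.

\begin{introtheorem}
\label{Th4}
Let $T$ be a bounded operator on $\fH$ such that, for some $c>0$,
\begin{equation}
\label{disc}
\im[x,Tx]\ge c\|Tx\|^2\quad\text{for all}\quad x\in\fH.
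\end{equation}
Then $T$ has a maximal nonnegative invariant subspace $\fM$ such that
$\spec(T|_\fM)$ lies in the closed upper half-plane.
\end{introtheorem}

The paper is organized as follows. Section \ref{SGraph} collects the
facts on graph subspaces that we use. In Section \ref{SWeak} we prove
Theorem \ref{Th4} together with holomorphic dependence on a
parameter. Sections \ref{SMain}, \ref{SRic}, and \ref{SPoly} contain
the proofs of Theorems \ref{Th1}, \ref{Th2}, and \ref{Th3},
respectively.

All Hilbert spaces below are complex and separable, and inner
products are linear in the second argument. By $\bbC_\pm$ we denote
the open upper and lower half-planes, by $\rho(L)$ the resolvent set
of $L$, and by $P_\pm$ the orthogonal projections onto $\fH_\pm$. For
a bounded $T$ we set $T^\sharp=JT^*J$, so that
$[T^\sharp x,y]=[x,Ty]$. For a subspace $\fM$ we write
$\fM\jp=\{y\,|\,[y,x]=0\text{ for all }x\in\fM\}$.

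\section{Graph subspaces}
\label{SGraph}

\subsection{Strong limits}

If $K:\fH_+\to\fH_-$ is a contraction, then
\begin{equation}
\label{compl}
\cG(K)\jp=\{K^*b\oplus b\,|\,b\in\fH_-\}.
\end{equation}
This subspace is nonpositive, and $(\cG(K)\jp)\jp=\cG(K)$.

\begin{lem}
\label{limit}
Let contractions $K_\varepsilon$ converge strongly to $K$ as
$\varepsilon\downarrow0$.
\begin{itemize}
\item[$(i)$] Every $x\in\cG(K)$ is a norm limit of vectors
$x_\varepsilon\in\cG(K_\varepsilon)$.
\item[$(ii)$] If $v_\varepsilon\in\cG(K_\varepsilon)$ and
$v_\varepsilon\to v$ in norm, then $v\in\cG(K)$.
\item[$(iii)$] If bounded operators $T_\varepsilon$ converge to $T$
in norm and $\cG(K_\varepsilon)$ is invariant under $T_\varepsilon$,
then $\cG(K)$ is invariant under $T$.
\end{itemize}
\end{lem}

\begin{proof}
For $(i)$ take $x_\varepsilon=P_+x\oplus K_\varepsilon P_+x$. For
$(ii)$ pass to the limit in
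$P_-v_\varepsilon=K_\varepsilon P_+v_\varepsilon$. Statement $(iii)$
follows from $(i)$ and $(ii)$ with
$v_\varepsilon=T_\varepsilon x_\varepsilon$.
\end{proof}

Strong limits will be supplied by the operator version of Fatou's
theorem (see \cite[\S V.2]{SzNF}).

\begin{thm}
\label{Fatou}
Let $K(z)$, $z\in\bbC_+$, be a holomorphic function whose values are
contractions between two separable Hilbert spaces. Then for almost
every $t\in\bbR$ the operators $K(t+i\varepsilon)$ converge strongly
to a contraction as $\varepsilon\downarrow0$.
\end{thm}

\subsection{Operators without real spectrum}

The next statement is classical (cf.\ \cite{AI}). We include a proof
because we need the two integral identities.

\begin{lem}
\label{dich}
Let $T$ be a bounded $J$-dissipative operator with
$\spec(T)\cap\bbR=\emptyset$. Let $E_\pm$ be its Riesz projections
for $\spec(T)\cap\bbC_\pm$. Then $\Ran E_+=\cG(K)$ for a contraction
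$K$. For $x\in\cG(K)$ and $y\in\cG(K)\jp$ one has
\begin{align}
\label{en1}
[x,x]&=2\int_0^\infty\im[u(\tau),Tu(\tau)]\,d\tau,
&u(\tau)&=e^{i\tau T}x,\\
\label{en2}
-[y,y]&=2\int_0^\infty\im[v(\tau),Tv(\tau)]\,d\tau,
&v(\tau)&=e^{i\tau T^\sharp}y.
\end{align}
If $T$ depends holomorphically on a parameter and satisfies the
hypothesis for all its values, then $K$ is holomorphic as well.
\end{lem}

\begin{proof}
For any $x$ the function $u(\tau)=e^{i\tau T}x$ satisfies
\begin{equation*}
\frac{d}{d\tau}[u,u]=-2\im[u,Tu]\le0.
\end{equation*}
If $x\in\Ran E_+$, then $u(\tau)\to0$ as $\tau\to+\infty$. This gives
\eqref{en1} and shows that $\Ran E_+$ is nonnegative. Letting
$\tau\to-\infty$ shows in the same way that $\Ran E_-$ is
nonpositive.

Being closed and nonnegative, $\Ran E_+$ is the graph of a
contraction $K$ defined on a closed subspace $\fD\subset\fH_+$. Let
$a\in\fH_+\ominus\fD$. Then $[a,E_+a]=0$, and hence
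\begin{equation*}
0\ge[E_-a,E_-a]=[a-E_+a,a-E_+a]=\|a\|^2+[E_+a,E_+a]\ge\|a\|^2.
\end{equation*}
Thus $\fD=\fH_+$. Similarly,
$\Ran E_-=\{K'b\oplus b\,|\,b\in\fH_-\}$ for a contraction $K'$.

Next, $\cG(K)\jp=\Ker E_+^\sharp=\Ran E_-^\sharp$ is the spectral
subspace of $T^\sharp$ for $\bbC_+$. So $v(\tau)\to0$ as
$\tau\to+\infty$. Since
$\frac{d}{d\tau}[v,v]=-2\im[v,T^\sharp v]=2\im[v,Tv]$, we obtain
\eqref{en2}.

Finally, $\fH$ is the direct sum of $\Ran E_+$ and $\Ran E_-$. Hence
$I-K'K$ is invertible and $P_+E_+|_{\fH_+}=(I-K'K)^{-1}$. Therefore
\begin{equation*}
K=\bigl(P_-E_+|_{\fH_+}\bigr)\bigl(P_+E_+|_{\fH_+}\bigr)^{-1},
\end{equation*}
and $K$ inherits holomorphy from $E_+$.
\end{proof}

\section{A property of weak limits. Proof of Theorem \ref{Th4}}
\label{SWeak}

A weak limit of solutions to Riccati equations need not solve the
limiting equation. In this section we show that it does under
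condition \eqref{disc}. We begin with two consequences of that
condition.

\begin{lem}
\label{adj}
Let a bounded operator $T$ satisfy \eqref{disc}. Then
\begin{equation}
\label{disc2}
\im[x,Tx]\ge c\|T^\sharp x\|^2\quad\text{for all}\quad x\in\fH,
\end{equation}
and $\bbR\setminus\{0\}\subset\rho(T)$.
\end{lem}

\begin{proof}
Put $S=JT$. Condition \eqref{disc} reads $\im S\ge cS^*S$. Since
\begin{equation*}
(I+2icS)^*(I+2icS)=I-4c\im S+4c^2S^*S,
\end{equation*}
it is equivalent to $\|I+2icS\|\le1$. The adjoint of $I+2icS$ has the
same norm, so $\im S\ge cSS^*$. This is \eqref{disc2}, because
$\|S^*x\|=\|T^\sharp x\|$.

Let $\lambda\ne0$ be real, and suppose that $(T-\lambda)x_j\to0$ for
some unit vectors $x_j$. Then
$\im[x_j,Tx_j]=\im[x_j,(T-\lambda)x_j]\to0$. By \eqref{disc} we get
$Tx_j\to0$, and so $\lambda x_j\to0$, which is impossible. Thus
$T-\lambda$ is bounded below. By \eqref{disc2} the same argument
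applies to $T^\sharp-\lambda$. Hence $\lambda\in\rho(T)$.
\end{proof}

The following lemma is the key step.

\begin{lem}
\label{orth}
Let $T$ be bounded and $\bbR\setminus\{0\}\subset\rho(T)$. Suppose
that $x,y\in\fH$ satisfy
\begin{equation}
\label{L2}
\int_0^\infty\|Te^{i\tau T}x\|^2\,d\tau<\infty
\quad\text{and}\quad
\int_0^\infty\|T^\sharp e^{i\tau T^\sharp}y\|^2\,d\tau<\infty.
\end{equation}
Then $[y,Tx]=0$.
\end{lem}

\begin{proof}
Consider the continuous function
\begin{equation*}
\psi(\tau)=[y,Te^{i\tau T}x]=[T^\sharp e^{-i\tau T^\sharp}y,x],
\qquad\tau\in\bbR.
\end{equation*}
Using the first expression for $\tau\ge0$ and the second for
$\tau\le0$, we see from \eqref{L2} that $\psi\in L^2(\bbR)$.

By \eqref{L2} the functions
\begin{equation*}
h(\zeta)=\int_0^\infty e^{-i\zeta\tau}\,Te^{i\tau T}x\,d\tau,\qquad
g(\zeta)=\int_0^\infty e^{-i\zeta\tau}\,T^\sharp e^{i\tau T^\sharp}y\,d\tau
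\end{equation*}
are holomorphic in $\bbC_-$. The identities
\begin{equation*}
(T-\zeta)h(\zeta)=iTx,\qquad(T^\sharp-\zeta)g(\zeta)=iT^\sharp y
\end{equation*}
hold for $\im\zeta<-\|T\|$ by direct integration. By analyticity they
hold in all of $\bbC_-$.

Fix a real $\lambda\ne0$. For small $\varepsilon>0$ both points
$\lambda\pm i\varepsilon$ lie in $\rho(T)$, and
\begin{align*}
\int_\bbR e^{-i\lambda\tau-\varepsilon|\tau|}\psi(\tau)\,d\tau
&=[y,h(\lambda-i\varepsilon)]+[g(\lambda-i\varepsilon),x]\\
&=i[y,(T-\lambda+i\varepsilon)^{-1}Tx]
-i[y,(T-\lambda-i\varepsilon)^{-1}Tx].
\end{align*}
The right-hand side tends to zero as $\varepsilon\downarrow0$. The
left-hand side, as a function of $\lambda$, converges in $L^2(\bbR)$
to the Fourier transform of $\psi$. Hence $\psi=0$, and in particular
$[y,Tx]=\psi(0)=0$.
\end{proof}

Theorem \ref{Th4} is the case of a constant family in the following
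statement.

\begin{thm}
\label{hol}
Let $T(z)$, $z\in\bbC_+$, be a holomorphic family of bounded
operators, each satisfying \eqref{disc} with a constant $c=c(z)>0$.
Then there is a holomorphic family of contractions $K(z)$ such that,
for every $z\in\bbC_+$, the subspace $\fM(z)=\cG(K(z))$ is invariant
under $T(z)$. Moreover, the restrictions $T(z)|_{\fM(z)}$ and
$T(z)^\sharp|_{\fM(z)\jp}$ have no spectrum in $\bbC_-$.
\end{thm}

\begin{proof}
For $k=1,2,\dots$ set $T_k(z)=T(z)+\frac ikJ$. For real $\lambda$ we
have $\im\bigl(J(T_k(z)-\lambda)\bigr)\ge\frac1kI$, so $T_k(z)$ has
no real spectrum. Lemma \ref{dich} gives holomorphic families of
contractions $K_k(z)$. Apply Montel's theorem to their matrix
elements in fixed orthonormal bases. After passing to a subsequence,
we may assume that $K_k(z)\to K(z)$ in the weak operator topology for
every $z\in\bbC_+$. The limit $K$ is a holomorphic family of
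contractions.

From now on we fix $z$ and omit it from the notation. Let
$x=a\oplus Ka\in\fM$. The vectors $x_k=a\oplus K_ka$ converge weakly
to $x$. By \eqref{en1} for $T_k$ and by \eqref{disc},
\begin{equation*}
2c\int_0^\infty\|Te^{i\tau T_k}x_k\|^2\,d\tau\le[x_k,x_k]\le\|a\|^2
\le\|x\|^2.
\end{equation*}
For each $\tau$ the vectors $Te^{i\tau T_k}x_k$ converge weakly to
$Te^{i\tau T}x$. Weak lower semicontinuity of the norm and Fatou's
lemma give
\begin{equation}
\label{b1}
2c\int_0^\infty\|Te^{i\tau T}x\|^2\,d\tau\le\|x\|^2,\qquad x\in\fM.
\end{equation}
Likewise, by \eqref{compl} a vector $y=K^*b\oplus b\in\fM\jp$ is the
weak limit of the vectors $K_k^*b\oplus b\in\cG(K_k)\jp$. Using
\eqref{en2} and \eqref{disc2} in place of \eqref{en1} and
\eqref{disc}, we obtain
\begin{equation}
\label{b2}
2c\int_0^\infty\|T^\sharp e^{i\tau T^\sharp}y\|^2\,d\tau\le\|y\|^2,
\qquad y\in\fM\jp.
\end{equation}

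Lemmas \ref{adj} and \ref{orth} now show that $[y,Tx]=0$ for all
$x\in\fM$ and $y\in\fM\jp$. Hence $T\fM\subset\fM$ and
$T^\sharp\fM\jp\subset\fM\jp$.

Finally, for $x\in\fM$ and $\tau\ge0$ estimate \eqref{b1} yields
\begin{equation*}
\|e^{i\tau T}x\|\le\|x\|+\int_0^\tau\|Te^{isT}x\|\,ds
\le\Bigl(1+\sqrt{\tau/(2c)}\Bigr)\|x\|.
\end{equation*}
A point of $\spec(T|_\fM)$ in $\bbC_-$ would force exponential growth
of $\|e^{i\tau T}|_\fM\|$, so there is no such point. By \eqref{b2}
the same holds for $T^\sharp|_{\fM\jp}$.
\end{proof}

\begin{rem}
Suppose that $T$ is bounded and $JT$ is accretive with a finite sector
bound $k$. This is the situation of \cite[Theorem 3.4]{MS}, except
that $T$ need not be self-adjoint. Then $JT=D^{1/2}(I+iX)D^{1/2}$,
where $D=\re(JT)$, $X=X^*$, and $\|X\|\le k$. Hence
$\|Tx\|^2\le(1+k^2)\|D\|\lal x,Dx\ral$, and Theorem \ref{Th4} applies
to $iT$.
\end{rem}

\section{Proof of Theorem \ref{Th1}}
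\label{SMain}

Throughout the proof we use the following assumptions and notation.

\begin{hypo}
\label{hyp}
The operator $L$ is maximal $J$-dissipative, and $W$ is a bounded
self-adjoint operator with $W\ge wI$, $w>0$. For $\im z\ge0$ we set
$L_z=L+zJW$ on $\Dom(L)$, and $R_z(\lambda)=(L_z-\lambda)^{-1}$ for
$\lambda\in\rho(L_z)$.
\end{hypo}

We first treat nonreal values of the parameter.

\begin{lem}
\label{interior}
Assume Hypothesis \ref{hyp}. There is a holomorphic family of
contractions $K(z)$, $z\in\bbC_+$, such that $\fM(z)=\cG(K(z))$ has
the following properties.
\begin{itemize}
\item[$(a)$] $R_z(\lambda)\fM(z)\subset\fM(z)$ for all
$\lambda\in\rho(L_z)$ with $\im\lambda\le0$.
\item[$(b)$] For $x\in\fM(z)$ the function
$\lambda\mapsto R_z(\lambda)x$ extends holomorphically from
$\rho(L_z)\cap\bbC_-$ to $\bbC_-$.
\item[$(c)$] For $y\in\fM(z)\jp$ and $v\in\fH$ the function
$\lambda\mapsto[y,R_z(\lambda)v]$ extends holomorphically from
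$\rho(L_z)\cap\bbC_+$ to $\bbC_+$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\delta=w\im z>0$. The operator $JL_z-i\delta$ is the sum of the
maximal dissipative operator $JL$ and a bounded dissipative operator.
It is therefore maximal dissipative, and $-i\delta$ belongs to its
resolvent set. Thus $T(z)=-L_z^{-1}$ is bounded. It is holomorphic in
$z$ by the second resolvent identity. For $x=L_zv$ we have
\begin{equation*}
\im[x,T(z)x]=\im[v,L_zv]\ge\delta\|v\|^2=\delta\|T(z)x\|^2.
\end{equation*}
Let $K(z)$ be the family given by Theorem \ref{hol}.

Fix $z$ and write $T=T(z)$, $\fM=\fM(z)$. For $\lambda\ne0$ put
$\mu=-1/\lambda$. Then $\lambda\in\rho(L_z)$ if and only if
$\mu\in\rho(T)$, and in this case
\begin{equation}
\label{RT}
R_z(\lambda)=\mu T(T-\mu)^{-1}.
\end{equation}
If $\lambda\in\bbC_-$, then $\mu\in\bbC_-\subset\rho(T|_\fM)$. For
$x\in\fM$ the vector $R_z(\lambda)x$ therefore equals
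$\mu T(T|_\fM-\mu)^{-1}x$. This expression is defined and holomorphic
for all $\lambda\in\bbC_-$ and takes values in $\fM$. This proves
$(b)$, and also $(a)$ for $\lambda\in\bbC_-$. For real $\lambda$,
statement $(a)$ follows by continuity.

If $\lambda\in\bbC_+$, then
$\bar\mu\in\bbC_-\subset\rho(T^\sharp|_{\fM\jp})$, and \eqref{RT}
gives
\begin{equation*}
[y,R_z(\lambda)v]
=\mu\,\bigl[T^\sharp(T^\sharp|_{\fM\jp}-\bar\mu)^{-1}y,\,v\bigr].
\end{equation*}
The right-hand side is holomorphic in $\lambda\in\bbC_+$, which
proves $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $K(z)$ be as in Lemma \ref{interior}. By Theorem \ref{Fatou}, for
almost every $t$ the operators $K(t+i\varepsilon)$ converge strongly
to a contraction $K_t$. Fix such a $t$ and set $\fM_t=\cG(K_t)$.

The difference $L_{t+i\varepsilon}-L_t$ is bounded, with norm
$\varepsilon\|W\|$. Hence any compact subset of $\rho(L_t)$ lies in
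$\rho(L_{t+i\varepsilon})$ for small $\varepsilon$, and
$R_{t+i\varepsilon}(\lambda)\to R_t(\lambda)$ in norm, uniformly on
that subset.

$(i)$ This follows from Lemma \ref{interior} $(a)$ and Lemma
\ref{limit} $(iii)$.

$(ii)$ Choose a contour $\gamma\subset\rho(L_t)$ that separates
$\sigma$ from the rest of the spectrum and lies in the same open
half-plane as $\sigma$. The operators
\begin{equation*}
E_\varepsilon=-\frac1{2\pi i}\oint_\gamma
R_{t+i\varepsilon}(\lambda)\,d\lambda
\end{equation*}
converge to $E$ in norm. If $\sigma\subset\bbC_-$, then
$E_\varepsilon$ vanishes on $\fM(t+i\varepsilon)$ by Lemma
\ref{interior} $(b)$. Hence $E$ vanishes on $\fM_t$ by Lemma
\ref{limit} $(i)$. If $\sigma\subset\bbC_+$, then Lemma
\ref{interior} $(c)$ gives $[y,E_\varepsilon v]=0$ for all
$y\in\fM(t+i\varepsilon)\jp$ and $v\in\fH$. Thus
$E_\varepsilon v\in\fM(t+i\varepsilon)$, and $Ev\in\fM_t$ by Lemma
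\ref{limit} $(ii)$.

$(iii)$ Since $L_t-L$ is bounded, condition \eqref{res} holds for
$L_t$ as well, after finitely many $\lambda_j$ are discarded. The
operators $Q_j=-\lambda_jR_t(\lambda_j)$ are uniformly bounded. For
$v\in\Dom(L)$ we have $Q_jv=v-R_t(\lambda_j)L_tv\to v$. Hence
$Q_j\to I$ strongly. By $(i)$, $Q_j$ maps $\fM_t$ into
$\Dom(L)\cap\fM_t$, so this set is dense in $\fM_t$. If
$v\in\Dom(L)\cap\fM_t$, then
\begin{equation*}
Q_jL_tv=-\lambda_j\bigl(v+\lambda_jR_t(\lambda_j)v\bigr)\in\fM_t.
\end{equation*}
Letting $j\to\infty$ gives $L_tv\in\fM_t$.

A bounded operator satisfies \eqref{res}, which proves the last
assertion.
\end{proof}

The same method gives a statement in which no indefinite metric
appears.

\begin{cor}
Let $G$ and $H$ be bounded self-adjoint operators on $\fH$,
$\dim\fH\ge2$. Then for almost every $t\in\bbR$ the product $G(H+t)$
has a closed invariant subspace different from $\{0\}$ and $\fH$.
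\end{cor}

\begin{proof}
The case $G=0$ is trivial. If $G\ne0$ is not injective, then
$\overline{\Ran G}$ is such a subspace. Assume that $G$ is injective,
and set
\begin{equation*}
J=\sign G,\qquad C=|G|^{1/2},\qquad T(z)=JC(H+z)C.
\end{equation*}
We claim that $T(t)$ has a nontrivial closed invariant subspace $\fM$
for almost every $t$. If $J=\pm I$, this is clear, since $T(t)$ is
self-adjoint. Otherwise, for $z\in\bbC_+$,
\begin{equation*}
\im[x,T(z)x]=\im z\,\|Cx\|^2\ge
\frac{\im z}{\|C\|^2\|H+z\|^2}\,\|T(z)x\|^2,
\end{equation*}
and the claim follows from Theorems \ref{hol} and \ref{Fatou} and
Lemma \ref{limit} $(iii)$.

We also discard the countably many $t$ for which $H+t$ is not
injective. Since $CT(t)=G(H+t)C$, the nonzero subspace
$\overline{C\fM}$ is invariant under $G(H+t)$. Take a nonzero
$y\in\fM^\perp$ and put $f=(H+t)CJy\ne0$. For $x\in\fM$ we have
$\lal f,Cx\ral=\lal y,T(t)x\ral=0$. Hence $\overline{C\fM}\ne\fH$.
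\end{proof}

\section{The Riccati equation. Proof of Theorem \ref{Th2}}\label{SRic}

We prove a more general statement that allows unbounded off-diagonal
entries.

\begin{thm}
\label{Thunb}
Let $A=A_+\oplus A_-$ be self-adjoint, and let $B$ be a closed
densely defined operator from $\fH_-$ to $\fH_+$. Assume that
\begin{equation*}
V=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix}
\end{equation*}
is $A$-bounded with relative bound less than $1$. Then for almost
every $t\in\bbR$ there is a contraction $K:\fH_+\to\fH_-$ such that
the set
\begin{equation*}
\fD=\{a\in\Dom(A_+)\,|\,Ka\in\Dom(A_-)\}
\end{equation*}
is dense in $\fH_+$ and \eqref{Ric} holds on $\fD$. If $B$ is
bounded, then $\fD=\Dom(A_+)$.
\end{thm}

\begin{proof}
Set $L=A+V$ on $\Dom(A)$. The operator $JA$ is self-adjoint and has
the same graph norm as $A$, and $JV$ is symmetric. By the
Kato--Rellich theorem, $L$ is $J$-self-adjoint. There is $q<1$ such
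that $\|V(A+ij)^{-1}\|\le q$ for all large integers $j$. Hence
$\|(L+ij)^{-1}\|\le(1-q)^{-1}j^{-1}$, and \eqref{res} holds with
$\lambda_j=-ij$.

Apply Theorem \ref{Th1} with $W=I$, and write $\fM_t=\cG(K)$. Then
$\fD=P_+(\Dom(L)\cap\fM_t)$ is dense in $\fH_+$. For $a\in\fD$ the
inclusion $L_t(a\oplus Ka)\in\cG(K)$ reads
\begin{equation*}
-B^*a+(A_--t)Ka=K\bigl((A_++t)a+BKa\bigr).
\end{equation*}
This is \eqref{Ric}.

Now let $B$ be bounded, and take $j>\|B\|$. Then $-ij\in\rho(L_t)$,
and the operator $Y=A_++t+BK+ij$ is injective on $\Dom(A_+)$. Let
$f\in\fH_+$. By Theorem \ref{Th1} $(i)$,
\begin{equation*}
(L_t+ij)^{-1}(f\oplus Kf)=a\oplus Ka\quad\text{for some}\quad a\in\fD.
\end{equation*}
Applying $L_t+ij$ and taking the first component gives $Ya=f$. Thus
$Y\fD=\fH_+$. Since $Y$ is injective, $\fD=\Dom(A_+)$.
\end{proof}

Theorem \ref{Th2} is the case of bounded $B$ in Theorem \ref{Thunb}.

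\begin{rem}
For bounded $B$ the solution $K$ brings $L_t$ to triangular form:
\begin{equation*}
\begin{pmatrix}I&0\\-K&I\end{pmatrix}
\begin{pmatrix}A_++t&B\\-B^*&A_--t\end{pmatrix}
\begin{pmatrix}I&0\\K&I\end{pmatrix}
=\begin{pmatrix}A_++t+BK&B\\0&A_--t-KB\end{pmatrix}.
\end{equation*}
The bosonic Bogoliubov operators are of the form \eqref{Lmatr}, and
for them $-t$ is the chemical potential. So they admit this reduction
for almost every value of the chemical potential, with no stability
assumption and no restriction on the bounded pairing term $B$.
\end{rem}

\begin{ex}
\label{Fried}
Let $\fH_+=\bbC$ and $\fH_-=L^2(\bbR)$. Let $A_+=0$, let $A_-$ be
multiplication by the variable $s$, and let $Bf=\lal u,f\ral$ with
$u(s)=e^{-s^2}$. An operator $K:\fH_+\to\fH_-$ is identified with the
function $f=K1$. For $\eta=\pm1$ consider the equation
\begin{equation}
\label{eta}
K(A_++t)-(A_--t)K+KBK=-\eta B^*.
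\end{equation}
It says that $f(s)=\eta u(s)/(s-\zeta)$, where
$\zeta=2t+\lal u,f\ral$. Since $u$ has no zeros and $f\in L^2(\bbR)$,
the number $\zeta$ is not real. Taking imaginary parts in
\begin{equation*}
\zeta=2t+\eta\int_\bbR\frac{u(s)^2}{s-\zeta}\,ds
\end{equation*}
and dividing by $\im\zeta$, we get $1=\eta\|f\|^2$.
\end{ex}

\begin{rem}
Example \ref{Fried} shows the following.
\begin{itemize}
\item[$(i)$] The bound $\|K\|\le1$ in Theorem \ref{Th2} is sharp.
For $\eta=1$, every solution of \eqref{eta} has norm one, whatever
the value of $t$.
\item[$(ii)$] Theorem \ref{Th2} has no counterpart for the
self-adjoint off-diagonal perturbations studied in \cite{MS}. These
correspond to $\eta=-1$, and then \eqref{eta} has no solution for any
$t$.
\end{itemize}
\end{rem}

\section{Operator polynomials. Proof of Theorem \ref{Th3}}
\label{SPoly}

Let the coefficients $A_j$ act on a Hilbert space $\mathfrak K$. Put
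$A_n=I$ and $A_j=0$ for $j>n$. On the space $\fH=\mathfrak K^n$ of
vectors $x=(x_0,\dots,x_{n-1})$ consider the companion operator
\begin{equation*}
C_zx=\Bigl(x_1,\dots,x_{n-1},\ zx_0-\sum_{j=0}^{n-1}A_jx_j\Bigr)
\end{equation*}
of the polynomial $P(\lambda)-zI$. Consider also the form
\begin{equation}
\label{form}
[x,y]=\lal x,Gy\ral,\qquad G=(A_{i+j+1})_{i,j=0}^{n-1}.
\end{equation}
The operator $G$ is self-adjoint. It is boundedly invertible, since it
has identities on the antidiagonal and zeros below it. With the
equivalent inner product $\lal x,|G|y\ral$ and $J=\sign G$ we are in
the setting of the previous sections. Direct multiplication gives
\begin{equation}
\label{GC}
GC_z=(z-A_0)\oplus(A_{i+j})_{i,j=1}^{n-1}.
\end{equation}
Hence $C_z$ is $J$-dissipative for $z\in\bbC_+$ and $J$-self-adjoint
for real $z$.

The passage from an invariant subspace to a divisor is due to Langer
\cite{Langer76}. We give a proof for completeness. Let $\fN_p$ be the
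set of $x\in\fH$ with $x_i=0$ for all $i<p$. By \eqref{form}, for
$x\in\fN_p$ and $y\in\fN_q$,
\begin{equation}
\label{NpNq}
[x,y]=\begin{cases}0&\text{if }p+q\ge n,\\
\lal x_p,y_q\ral&\text{if }p+q=n-1.\end{cases}
\end{equation}

\begin{lem}
\label{support}
Let $t$ be real, and let $\fM$ be a maximal nonnegative subspace
invariant under $C=C_t$. Set $m=\lceil n/2\rceil$. Then the map
$\pi x=(x_0,\dots,x_{m-1})$ is an isomorphism of $\fM$ onto
$\mathfrak K^m$.
\end{lem}

\begin{proof}
We start with an observation. Let $\mathfrak L$ be a $C$-invariant
subspace that is nonnegative or nonpositive, and let $p\ge(n-1)/2$.
Suppose that a bounded sequence $x^{(l)}\in\mathfrak L$ satisfies
\begin{equation*}
[x^{(l)},x^{(l)}]\to0\quad\text{and}\quad x_i^{(l)}\to0
\ \text{ for all }i<p.
\end{equation*}
We claim that $x^{(l)}\to0$. If $p=n$, there is nothing to prove.
Otherwise put $k=2p-n+1$, so that $0\le k\le p$. For $x\in\fN_p$ we
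have $C^kx\in\fN_{p-k}$ and $(C^kx)_{p-k}=x_p$. By \eqref{NpNq} this
gives $[x,C^kx]=\|x_p\|^2$. Consequently,
\begin{equation*}
[x^{(l)},C^kx^{(l)}]=\|x_p^{(l)}\|^2+o(1).
\end{equation*}
The left-hand side tends to zero by the Schwarz inequality for the
semidefinite form on $\mathfrak L$. Thus $x_p^{(l)}\to0$, and the
claim follows by induction on $p$.

Suppose that $x^{(l)}\in\fM$ is bounded and $\pi x^{(l)}\to0$. Since
$2m\ge n$, \eqref{NpNq} gives $[x^{(l)},x^{(l)}]\to0$. The
observation shows that $x^{(l)}\to0$. Hence $\pi$ is bounded below on
$\fM$.

Let $b\in\mathfrak K^m$ be orthogonal to $\pi\fM$, and put
$y=G^{-1}(b\oplus0)$. Then $y$ belongs to $\fM\jp$, which is
nonpositive and $C$-invariant. The last $n-m$ components of $Gy$
vanish, so the triangular form of $G$ gives $y\in\fN_{n-m}$. Since
$2(n-m)\ge n-1$, \eqref{NpNq} yields $[y,y]\ge0$, and therefore
$[y,y]=0$. The observation, applied to the constant sequence $y$,
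shows that $y=0$. Thus $\pi\fM=\mathfrak K^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
A number $\lambda$ belongs to $\rho(C_z)$ if and only if
$P(\lambda)-zI$ is boundedly invertible. For real $\lambda$ the
operator $P(\lambda)$ is self-adjoint. Hence $C_z$ has no real
spectrum when $z\in\bbC_+$. Lemma \ref{dich}, Theorem \ref{Fatou},
and Lemma \ref{limit} $(iii)$ show that for almost every $t$ the
operator $C=C_t$ has a maximal nonnegative invariant subspace $\fM$.
Fix such a $t$.

Since $n\ge2$, we have $m\le n-1$. By Lemma \ref{support} there are
bounded operators $D_0,\dots,D_{m-1}$ such that
\begin{equation}
\label{rec}
x_m+\sum_{j<m}D_jx_j=0\quad\text{for all}\quad x\in\fM.
\end{equation}
Put $P_2(\lambda)=\lambda^mI+\sum_{j<m}\lambda^jD_j$. Division by this
monic polynomial gives
\begin{equation*}
P(\lambda)-tI=P_1(\lambda)P_2(\lambda)+Q(\lambda),\qquad
Q(\lambda)=\sum_{j<m}\lambda^jQ_j,
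\end{equation*}
with $P_1$ monic. It remains to show that $Q=0$.

Let a polynomial $F(\lambda)=\sum_j\lambda^jF_j$ act on sequences
$\xi=(\xi_k)_{k\ge0}$ in $\mathfrak K$ by
$(F\xi)_k=\sum_jF_j\xi_{k+j}$. This action respects products. For
$x\in\fM$ set $\xi_k=(C^kx)_0$. Then $(C^kx)_i=\xi_{k+i}$ for
$0\le i\le n-1$, and $(P-tI)\xi=0$ by the definition of $C$. Since
$C^kx\in\fM$ for all $k$, \eqref{rec} gives $P_2\xi=0$. Hence
$Q\xi=0$, and in particular $\sum_{j<m}Q_jx_j=0$. By Lemma
\ref{support} the vectors $x_0,\dots,x_{m-1}$ are arbitrary. Thus
$Q=0$.

For $n=2$ the factorization reads
$P(\lambda)-tI=(\lambda-Y)(\lambda-Z)$. Then $Y=-A_1-Z$ and
$YZ=A_0-tI$, so $Z^2+A_1Z+A_0=tI$. The proof is complete.
\end{proof}

\end{document}
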